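# Boundary memory on rough domains: variable-order sticky diffusions and sup-norm analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Ovidio represented solutions of the heat equation with a Caputo dynamic boundary condition of constant order, on a smooth domain, by a time-changed reflected Brownian motion. We prove existence, uniqueness and the representation on every bounded domain, for measurable coefficients and a memory kernel that depends measurably on the boundary point. On uniform domains, such as Lipschitz domains and the Koch snowflake, we prove pointwise regularity, sup-norm analyticity in time, and a long-time limit theorem in total variation. One consequence is that the Wentzell and Dirichlet-to-Neumann semigroups of a Lipschitz domain are holomorphic of angle π/2 on continuous functions.

## 1. Introduction

### 1.1 Known results

Let $\Omega\subset\mathbb R^d$ be a bounded smooth domain, and let $\eta,\sigma,c_0>0$ and $\alpha\in(0,1]$ be constants. D'Ovidio [1, §4.2] studies
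$$\partial_tu=\Delta u\ \text{ in }\Omega,\qquad \eta D_t^\alpha u=-\sigma\partial_{\mathbf n}u-c_0u\ \text{ on }\partial\Omega,\qquad u(0)=f\in C(\bar\Omega).\tag{1}$$
His main theorem concerns solutions whose Caputo integral converges absolutely at every boundary point. It represents them by elastic Brownian motion run with the inverse of the clock $s+H((\eta/\sigma)\gamma^+_s)$. Here $\gamma^+$ is the boundary local time and $H$ is an independent $\alpha$-stable subordinator. The proof computes Laplace transforms, and does not show that a solution in this class exists.

The half-line is treated in [2]. Capitanelli and D'Ovidio [3] discuss general subordinators and extend the result to a class of non-smooth domains. These constructions use one subordinator for the whole boundary. Position-dependent clocks acting in the bulk, and the resulting aggregation at the minimum of the order, are studied in [4, 5].

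For $\alpha=1$, (1) is the Wentzell problem. On Lipschitz domains it generates a strongly continuous semigroup on $C(\bar\Omega)$ [6, 7, 8]. Holomorphy on $C(\bar\Omega)$ is known for smooth domains [9], and with angle $\pi/2$ for $C^{1,\kappa}$ domains and Hölder coefficients [10]. Likewise, the Dirichlet-to-Neumann semigroup on $C(\partial\Omega)$ is known to be strongly continuous for Lipschitz domains [11] and holomorphic for $C^{1,\kappa}$ domains [12]. The holomorphy results [10, 12] rest on Poisson kernel bounds, which we do not use.

### 1.2 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be **any** bounded domain. Let $a$ be a real, symmetric, bounded, measurable, uniformly elliptic matrix field. Put
$$L=\operatorname{div}(a\nabla),\qquad \mathcal E(v,w)=\int_\Omega a\nabla v\cdot\nabla\bar w\,dx.$$
Let $\mathcal F$ be the closure of $H^1(\Omega)\cap C(\bar\Omega)$ in $H^1(\Omega)$. Then $(\mathcal E,\mathcal F)$ is a regular, strongly local, conservative Dirichlet form on $L^2(\bar\Omega,1_\Omega dx)$. Let $X$ be its diffusion.

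Let $\mu$ be a measure on $\partial\Omega$ that is smooth in the sense of [13], for example any finite measure charging no set of zero capacity. Let $\ell$ be its additive functional. Put
$$m=1_\Omega dx+\mu,\qquad \mathcal V=\mathcal F\cap L^2(\mu),\qquad \|v\|_{\mathcal V}^2=\mathcal E(v,v)+\|v\|^2_{L^2(m)}.$$
Elements of $\mathcal F$ are taken quasi-continuous.

The boundary data are Borel functions $b,c\ge0$ and a kernel $\Pi(y,dr)$ on $(0,\infty)$. Put $k(y,t)=\Pi(y,(t,\infty))$ and
$$\Phi_\lambda(y)=b(y)\lambda+\int(1-e^{-\lambda r})\Pi(y,dr)=\lambda\big(b(y)+\hat k(y,\lambda)\big),\qquad q_\lambda=c+\Phi_\lambda,$$
where the hat denotes the Laplace transform. Only the products $c\mu$ and $\Phi_\lambda\mu$ will matter, so we normalise $q_1\equiv1$. Inside $\Omega$ we set $b=1$ and $c=k=0$, so that $\Phi_\lambda=q_\lambda=\lambda$ there.

Write $\partial_t^\Phi u=\partial_t[b(u-f)+k*(u-f)]$, with convolution in time. We study
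$$\partial_tu=Lu\ \text{ in }\Omega,\qquad \partial_t^\Phi u+\partial_{\mathbf n}u+cu=0\ \text{ on }\partial\Omega,\qquad u(0)=f,$$
where the conormal derivative is a density with respect to $\mu$. A *weak solution* is a function $u\in L^2_{\rm loc}([0,\infty);\mathcal V)$ such that, for a.e. $t$ and all $\varphi\in\mathcal V$,
$$\int\big[b(u-f)+k*(u-f)\big](t)\,\bar\varphi\,dm+\int_0^t\Big(\mathcal E(u(s),\varphi)+\int cu(s)\bar\varphi\,dm\Big)ds=0.\tag{2}$$
Problem (1) is the case where $a=I$, $\mu$ is $(\eta+c_0)/\sigma$ times surface measure, and on the boundary $\Phi_\lambda=\eta\lambda^\alpha/(\eta+c_0)$ and $c=c_0/(\eta+c_0)$.

Given $X$, let $(s_i,r_i)$ be a Poisson point process with intensity $\Pi(X_s,dr)\,d\ell_s$. Define
$$V_s=s+\int_0^sb(X)\,d\ell+\sum_{s_i\le s}r_i,\qquad T_t=\inf\{s:V_s>t\},\qquad \bar X_t=X_{T_t},$$
$$u(t,x)=E_x\Big[f(\bar X_t)\exp\Big(-\int_0^{T_t}c(X)\,d\ell\Big)\Big].\tag{3}$$
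The clock $T$ is continuous and $T_t\le t$. For problem (1), formula (3) is D'Ovidio's formula. Initial data are real throughout.

### 1.3 New results

**Theorem 1 (arbitrary domains).** For every bounded Borel $f\in L^1(m)$, formula (3) gives the unique weak solution. It satisfies
$$\int_0^\infty e^{-2t}\|u(t)\|_{\mathcal V}^2\,dt\le\|f\|_\infty\|f\|_{L^1(m)}.$$

The remaining results use the following hypothesis.

**(R)** $\Omega$ is a uniform domain, each $k(y,\cdot)$ is completely monotone, $\mu\neq0$, and for some $\theta\in(0,1)$ we have $\mu(B(x,r))\le Cr^{d-2+2\theta}$ for all $x$ and $r$.

This covers Lipschitz domains with surface measure and the Koch snowflake with its Hausdorff measure. It allows $\Phi_\lambda(y)=\eta(y)\lambda^{\alpha(y)}$ with any Borel order $\alpha:\partial\Omega\to(0,1]$.

**Theorem 2 (regularity).** Assume (R), and let $f$ be bounded and Borel.

(a) For some $\gamma>0$, the function (3) extends to a holomorphic map from $\{\operatorname{Re}t>0\}$ to $H^1(\Omega)\cap C^\gamma(\bar\Omega)$. The derivative $\partial_t^\Phi u$ exists everywhere, and for every $t>0$,
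$$\mathcal E(u(t),\varphi)+\int(\partial_t^\Phi u+cu)(t)\,\bar\varphi\,dm=0\qquad(\varphi\in H^1(\Omega)).$$
If $f$ is continuous, then $u(t)\to f$ uniformly as $t\downarrow0$.

(b) If $f$ is Hölder continuous, then $\|\partial_tu(t)\|_{C^\delta}\le Ct^{\delta-1}$ on $(0,1]$ for some $\delta>0$. Hence $\partial_t^\Phi u=b\,\partial_tu+k*\partial_tu$, with an absolutely convergent integral.

(c) For every $x\in\bar\Omega$ there is an $f\in C(\bar\Omega)$ with $\int_0^1|\partial_tu(t,x)|\,dt=\infty$.

Call a solution of (1) *classical* if it is continuous on $[0,\infty)\times\bar\Omega$, satisfies $u(t)\in C^1(\bar\Omega)$ for $t>0$, and satisfies $u(\cdot,y)\in C^1(0,\infty)\cap W^{1,1}(0,1)$ for every $y\in\partial\Omega$. The last condition expresses the absolute convergence required in [1].

**Corollary 3.** In the setting of [1] with $\alpha<1$, every classical solution of (1) is given by (3). A classical solution exists for every Hölder $f$. For some continuous $f$ none exists.

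The main estimate holds under either of two conditions.

**(A)** There are $\phi_0\in(\pi/2,\pi)$ and $\kappa\in(0,1]$ such that $\operatorname{Re}\Phi_\lambda\ge\kappa|\Phi_\lambda|$ on $\partial\Omega$ whenever $|\arg\lambda|\le\phi_0$ and $|\lambda|\ge1$.

**(B)** For $y,z\in\partial\Omega$, $r\le1$ and $\rho\ge1$, we have $\mu(B(y,r))\ge C^{-1}r^{d-2+2\theta}$ and $q_\rho(y)\le Cq_\rho(z)$.

Condition (A) holds for every Borel order with $\sup\alpha<1$. Condition (B) holds on Lipschitz domains and on the snowflake whenever the symbol does not depend on $y$. In particular it holds for (1), including $\alpha=1$.

**Theorem 4 (sup-norm analyticity).** Assume (R) and either (A) or (B). Then
$$\|u(t)\|_\infty\le C_\psi\|f\|_\infty\qquad(|\arg t|\le\psi)$$
for some $\psi>0$ under (A), and for every $\psi<\pi/2$ under (B). In particular $\|\partial_t^nu(t)\|_\infty\le C^{n+1}n!\,t^{-n}\|f\|_\infty$ for $t>0$. If $f$ has a concave modulus of continuity $\omega$, then
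$$t\,\|\partial_tu(t)\|_\infty\le C\big(\omega(\sqrt t)+t^\theta\|f\|_\infty\big).\tag{4}$$
So $k*\partial_tu$ converges absolutely whenever $\int_0^1\omega(r)\,dr/r<\infty$.

**Corollary 5.** Let $\Omega$ be a bounded uniform domain with $\mu(B(y,r))\asymp r^{d-2+2\theta}$ for $y\in\partial\Omega$ and $r\le1$, where $\theta\in(0,1)$. The Wentzell semigroup ($k=0$, $\inf b>0$) on $C(\bar\Omega)$, and the Dirichlet-to-Neumann semigroup of $L$ on $C(\partial\Omega)$, are bounded holomorphic $C_0$-semigroups of angle $\pi/2$.

**Theorem 6 (long-time law).** Assume (R), $c=0$ and $\Phi_\lambda=\lambda^{\alpha(\cdot)}$, where $\alpha:\bar\Omega\to(0,1]$ is Borel and equals $1$ on $\Omega$. Let $\pi_t$ be the probability measure proportional to $t^{-\alpha(y)}m(dy)$. Then
$$\sup_{x\in\bar\Omega}\|P_x(\bar X_t\in\cdot)-\pi_t\|_{TV}\to0\qquad(t\to\infty).$$

For a constant boundary order $\alpha<1$, the limit is $\mu/\mu(\partial\Omega)$. To my knowledge these results are new, apart from the special cases recalled in §1.1. Corollary 5 is new even for the Laplacian on a Lipschitz domain.

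## 2. Proof of Theorem 1

We use the time-change theorem [14, §5.2] in the following form. Let $q$ be a Borel function bounded between two positive constants, and put $A_t=\int_0^tq(X_s)(ds+d\ell_s)$. For bounded $g\in L^2(m)$, the function
$$K^qg(x)=E_x\int_0^\infty e^{-A_s}g(X_s)\,dA_s\tag{5}$$
equals, $m$-a.e., the unique $w\in\mathcal V$ satisfying
$$\mathcal E(w,\varphi)+\int q(w-g)\bar\varphi\,dm=0\qquad(\varphi\in\mathcal V).\tag{6}$$
The Markov operator $K^q$ is symmetric in $L^2(qm)$.

**The Laplace transform.** Let $\mathbf e$ be an independent exponential time of rate $\lambda>0$. Since $V$ is strictly increasing and right-continuous, $T_t>s$ if and only if $V_s<t$. By the exponential formula for Poisson processes,
$$P(T_{\mathbf e}>s\mid X)=E[e^{-\lambda V_s}\mid X]=\exp\Big(-\lambda s-\int_0^s\Phi_\lambda(X)\,d\ell\Big).$$
The process $X$ spends zero Lebesgue time on $\partial\Omega$, and $\ell$ grows only there. Integrating against the conditional law of $T_{\mathbf e}$ therefore gives
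$$\lambda\hat u(\lambda)=K^{q_\lambda}(\Phi_\lambda f/q_\lambda).\tag{7}$$
Jensen's inequality and (7) for $f^2$ at $\lambda=1$ give $\int_0^\infty e^{-t}\|u(t)\|^2_{L^2(m)}dt\le\|f\|^2_{L^2(m)}$. Thus $\hat u$ is holomorphic in $L^2(m)$ for $\operatorname{Re}\lambda>1/2$.

For such $\lambda$, the function $q_\lambda$ is bounded and $\operatorname{Re}q_\lambda\ge q_{\operatorname{Re}\lambda}\ge\min(1,\operatorname{Re}\lambda)$. By Lax–Milgram, the equation
$$\mathcal E(w,\varphi)+\int q_\lambda w\bar\varphi\,dm=\int(b+\hat k(\lambda))f\bar\varphi\,dm\qquad(\varphi\in\mathcal V)\tag{8}$$
has a unique solution in $\mathcal V$, holomorphic in $\lambda$. By (7) it equals $\hat u(\lambda)$ for real $\lambda$, hence for all $\operatorname{Re}\lambda>1/2$.

**Existence.** Put $v(t)=e^{-t}u(t)1_{t>0}$ and
$$J(t)=\int f\Big(b\,v(t)+\int_0^\infty e^{-r}k(r)v(t+r)\,dr\Big)dm.$$
Since $b+\hat k(1)\le1$, the function $J$ is integrable on $\mathbb R$ and $|J|\le\|f\|_\infty\|f\|_{L^1(m)}$. Taking $\lambda=1+i\xi$ and $\varphi=w$ in (8) gives
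$$\|\hat u(1+i\xi)\|_{\mathcal V}^2\le\operatorname{Re}\int_{\mathbb R}e^{i\xi t}J(t)\,dt.$$
Multiply by $e^{-\varepsilon\xi^2}$ and integrate in $\xi$. The right side is then at most $2\pi\|J\|_\infty$. Letting $\varepsilon\downarrow0$ and applying Plancherel's theorem in $\mathcal V$ proves the stated bound. The Laplace transform of (2) is (8) divided by $\lambda$, so $u$ is a weak solution.

**Uniqueness.** Let $u$ be a weak solution with $f=0$. We may assume it is real. Put $U(t)=\int_0^tu$. By Fubini's theorem,
$$(k*U')(t)=\int\big(U(t)-U((t-r)_+)\big)\,\Pi(dr).\tag{9}$$
By Cauchy–Schwarz, $\int_0^\tau U(t)\big(U(t)-U((t-r)_+)\big)dt\ge0$ for every $r$. Now take $\varphi=U(t)$ in (2) and integrate over $(0,\tau)$. All terms are nonnegative, and one of them is $\frac12\int bU(\tau)^2dm$. Hence $U(\tau)=0$ a.e. in $\Omega$, and so $U(\tau)=0$ in $\mathcal V$. ∎

## 3. Regularity on uniform domains

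From now on (R) is assumed.

### 3.1 Standard facts

On a bounded uniform domain, $\mathcal F=H^1(\Omega)$, the Poincaré inequality holds, and $|\Omega\cap B(x,r)|\asymp r^d$ for $x\in\bar\Omega$ and $r\le1$. The diffusion can be started at every point and has a continuous transition density. For $t\le1$ and some $\gamma_0>0$,
$$C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},\tag{10}$$
$$|p_t(x,y)-p_t(x',y)|\le Ct^{-(d+\gamma_0)/2}|x-x'|^{\gamma_0}.\tag{11}$$
See [15] and [16, Chapters 2–3]. As usual, it follows that $p_t\le C$ for $t\ge1$, and that
$$P_x\big(\sup_{s\le t}|X_s-x|\ge R\big)\le Ce^{-R^2/(Ct)}\qquad(t,R>0).\tag{12}$$

Write $P_t\nu(x)=\int p_t(x,y)\nu(dy)$. By (10) and (R), $P_tm\le C(t\wedge1)^{\theta-1}$. Thus $\mu$ has bounded 1-potential. This implies that $\mathcal V=H^1(\Omega)$ [17]. It also implies [13, §5.1] that $\ell$ is defined under every $P_x$, with
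$$E_x\int_0^tg(X)\,d\ell=\int_0^tP_s(g\mu)(x)\,ds.$$
In particular $E_x\ell_t\le Ct^\theta$ for $t\le1$.

For bounded $g$, the potential $\mathcal Rg=\int_0^\infty e^{-t}P_t(gm)\,dt$ is the $H^1$ solution of
$$\mathcal E(w,\varphi)+\int_\Omega w\bar\varphi\,dx=\int g\bar\varphi\,dm.$$
Estimate the increments of $P_t(gm)$ by a geometric mean of the bound on $P_tm$ and the bound from (11), with a small weight on the latter. This gives, for some $\gamma>0$,
$$\|\mathcal Rg\|_{\mathcal B}\le C\|g\|_\infty,\qquad \mathcal B:=H^1(\Omega)\cap C^\gamma(\bar\Omega).$$
Averaging over balls of radius $\varepsilon\le1$ and using the Poincaré inequality gives
$$\operatorname{osc}w\le2\varepsilon^\gamma\|w\|_{\mathcal B}+C\varepsilon^{-d/2}\mathcal E(w,w)^{1/2}.\tag{13}$$

Finally, complete monotonicity gives $\Phi_\lambda(y)=b(y)\lambda+\int\frac{\lambda}{\lambda+s}\varsigma(y,ds)$ with $\varsigma\ge0$. Each summand has argument between $0$ and $\arg\lambda$. So the same is true of $q_\lambda$, and
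$$|\Phi_\lambda|\asymp\Phi_{|\lambda|},\qquad |q_\lambda|\asymp q_{|\lambda|}\le\max(1,|\lambda|)\qquad(|\arg\lambda|\le\phi<\pi),\tag{14}$$
with constants depending only on $\phi$.

### 3.2 Complex potentials

Let $\phi<\pi$. Call a bounded Borel function $q$ *$\phi$-admissible* if it is not $m$-a.e. zero and its values lie in a closed sector of opening $\phi$ containing the positive half-axis.

**Lemma 7.** For $\phi$-admissible $q$ and bounded $g$, equation (6) has a unique solution $w=:K^qg$. It lies in $\mathcal B$ and satisfies
$$\mathcal E(w,w)+\int|q||w|^2dm\le C_\phi\int|q||g|^2dm,\tag{15}$$
$$\|w\|_{\mathcal B}\le C_\phi(1+\|q\|_\infty)^N\|g\|_\infty,\tag{16}$$
where $N$ is independent of $q$ and $g$.

*Proof.* Take $\varphi=w$ in (6), rotate the bisector of the sector to the positive axis, and take real parts. This gives (15) and uniqueness. For $w\in C(\bar\Omega)$, equation (6) is equivalent to
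$$w=\mathcal R\big((1_\Omega-q)w+qg\big).\tag{17}$$
Since $\mathcal R$ is compact into $C(\bar\Omega)$, the Fredholm alternative gives a solution. By (17),
$$\|w\|_{\mathcal B}\le C(1+\|q\|_\infty)(\|w\|_\infty+\|g\|_\infty).$$
By (15), $\min|w|\le C\|g\|_\infty$ and $\mathcal E(w,w)\le C\|q\|_\infty\|g\|_\infty^2$. Apply (13) with $\varepsilon^\gamma$ a small multiple of $(1+\|q\|_\infty)^{-1}$, and absorb the term $\|w\|_\infty$. This proves (16). ∎

When $q$ is bounded between positive constants, (5) gives this solution at every point. Indeed, the Markov property shows that (5) differs from its image under $P_h$ by at most $2\|g\|_\infty\sup_xE_xA_h$, which tends to $0$ with $h$. So (5) is continuous.

### 3.3 Proof of Theorem 2

**(a)** Put $W_\lambda=K^{q_\lambda}(\Phi_\lambda f/q_\lambda)$. By (14), (16) and (17), $W_\lambda$ is holomorphic in $\mathcal B$ on $\mathbb C\setminus(-\infty,0]$. On $|\arg\lambda|\le\phi$ its norm is at most $C_\phi(1+|\lambda|)^N\|f\|_\infty$.

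Take $\phi\in(\pi/2,\pi)$. Let $\Gamma_t$ be the upward-oriented boundary of $\{|\arg\lambda|\le\phi,\ |\lambda|\ge1/|t|\}$. We claim that for all $t>0$ and all $x$,
$$u(t,x)=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}W_\lambda(x)\,\frac{d\lambda}\lambda.\tag{18}$$
Let $f$ be continuous, so that $u(\cdot,x)$ is continuous. By (7), its $n$-fold primitive has Laplace transform $\lambda^{-n-1}W_\lambda(x)$. For $n>N$ the inversion integral converges absolutely. Deforming the contour and differentiating $n$ times gives (18).

Both sides of (18) are continuous under bounded pointwise convergence of $f$. For the right side this follows from (15), (16) and dominated convergence. So (18) holds for all bounded Borel $f$.

Since $\phi<\pi$ is arbitrary, (18) gives the holomorphic extension, with
$$\|u(t)\|_{\mathcal B}\le C_\psi(1+|t|^{-N})\|f\|_\infty\qquad(|\arg t|\le\psi<\pi/2).\tag{19}$$

Put $v=u-f$. For $0<t_0<t$,
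$$(k*v)(t)=\int_0^{t_0}k(t-s)v(s)\,ds+\int_0^{t-t_0}k(r)v(t-r)\,dr.$$
Complete monotonicity and $\hat k(1)\le1$ bound $k$ and $\partial_tk$ away from $t=0$, uniformly in $y$. So both terms are $C^1$ in $t$, with derivatives locally bounded uniformly in $y$. We may therefore differentiate (2), which gives the stated equation.

If $f$ has concave modulus $\omega$, then $T_t\le t$, (12) and the bound on $E_x\ell_t$ give
$$\|u(t)-f\|_\infty\le C\varpi(t),\qquad \varpi(t):=\omega(\sqrt t)+t^\theta\|f\|_\infty.\tag{20}$$

**(b)** By (20), $\|u(t)-f\|_\infty\le Ct^\varepsilon$ on $(0,2]$ for some $\varepsilon>0$. By (19) and Cauchy's estimates, $t^n\|\partial_t^nu\|_{\mathcal B}\le C_nt^{-N}$ there. The Landau–Kolmogorov inequality on $[t,2t]$ gives
$$t\|\partial_tu(t)\|_\infty\le C_nt^{\varepsilon(1-1/n)-N/n}\le Ct^{\varepsilon/2}$$
for $n$ large. Interpolating with $t\|\partial_tu\|_{C^\gamma}\le Ct^{-N}$ proves (b).

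**(c)** Write $u(t,x)=\int f\,dQ_t$. The subprobability measures $Q_t$ converge weakly to $\delta_x$ as $t\downarrow0$. They have no atom at $x$, because $m(\{x\})=0$ and (18) depends only on the $m$-class of $f$.

We can therefore choose inductively $t_n\downarrow0$ and continuous functions $0\le\chi_n\le1$, supported in disjoint annuli shrinking to $x$, with $\int\chi_n\,dQ_{t_n}>1-2^{-n}$. The function $f=\sum_n(-1)^n\chi_n/n$ is continuous, and
$$|u(t_n,x)-(-1)^n/n|\le2^{1-n}.$$
So $u(\cdot,x)$ has infinite variation near $0$. ∎

### 3.4 Proof of Corollary 3

Let $f$ be Hölder. By Theorem 2, $\Delta u(t)$ and the Neumann data of $u(t)$ are Hölder continuous. Schauder theory gives $u(t)\in C^1(\bar\Omega)$, so $u$ is classical.

Next, every classical solution $v$ satisfies $|v|\le\|v(0)\|_\infty$, by the extremum argument of [18]. Suppose not. After a change of sign, the parabolic maximum principle gives a maximum over some $[0,\tau]\times\bar\Omega$ at a point $(t_0,y)$ with $t_0>0$ and $y\in\partial\Omega$, and this maximum exceeds $\|v(0)\|_\infty$. At that point $v>0$ and $\partial_{\mathbf n}v\ge0$, while (9) gives $D_t^\alpha v>0$. This contradicts (1).

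Now let $v$ be classical with datum $f$. Let $u_n$ be the solutions (3) for Hölder data $f_n$ converging uniformly to $f$. Then $|v-u_n|\le\|f-f_n\|_\infty$, so $v$ is given by (3). Non-existence follows from Theorem 2(c) with $x\in\partial\Omega$. ∎

## 4. Sup-norm estimates

We now remove the factor $(1+\|q\|_\infty)^N$ from the sup-norm part of (16).

### 4.1 A damped boundary

The following argument compares the process at times $h$ and $2h$, in the spirit of zero–two criteria for analyticity.

**Proposition 8.** Let $w\in\mathcal B$ solve (6), with $q$ and $g$ bounded. Suppose that $q=\lambda$ on $\Omega$, with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge2$, and that $\operatorname{Re}q\ge\kappa|q|$ on $\partial\Omega$. Then $\|w\|_\infty\le C_\kappa\|g\|_\infty$.

*Proof.* Normalise so that $\|w\|_\infty=1=w(x)$ for some $x$, and put $\varepsilon=\|g\|_\infty$. We must bound $\varepsilon$ from below. Let
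$$h=1/|\lambda|,\qquad B_t=\int_0^tq(X)\,d\ell,\qquad Z_t=\lambda t+B_t.$$
By (17) and the Markov property, $w(X_t)-\int_0^t(w-g)(X)\,dZ$ is a martingale. Integration by parts gives
$$1=E_x[e^{-Z_t}w(X_t)]+E_x\int_0^te^{-Z_s}g(X_s)\,dZ_s.$$
Since $|dB|\le\kappa^{-1}d\operatorname{Re}B$, the last term has modulus at most $(2+\kappa^{-1})\varepsilon$ for $t\le2h$. It follows that $E_xe^{-\operatorname{Re}B_t}\ge1-C\varepsilon$. Also $|1-e^{-B_t}|\le\kappa^{-1}(1-e^{-\operatorname{Re}B_t})$. Therefore
$$|1-e^{-\lambda t}E_xw(X_t)|\le C\varepsilon\qquad(t\le2h).$$
For $|z|\le1$ we have $|1-z|^2\le2\operatorname{Re}(1-z)$. Hence
$$\int_\Omega p_t(x,y)|1-e^{-\lambda t}w(y)|^2dy\le C\varepsilon\qquad(t=h,\,2h).$$

Now use the identity
$$1-e^{-\lambda h}=(1-e^{-2\lambda h}w)-e^{-\lambda h}(1-e^{-\lambda h}w).$$
Integrate its squared modulus against $p_h(x,\cdot)\wedge p_{2h}(x,\cdot)$, whose mass is bounded below by (10). This gives $|1-e^{-\lambda h}|^2\le C\varepsilon$. Since $|\lambda h|=1$, we have $|1-e^{-\lambda h}|\ge3-e$, and so $\varepsilon\ge C^{-1}$. ∎

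### 4.2 From $L^2$ to $L^\infty$

The next lemma is of Wiener type; compare Barnes [19]. The idea of localising and changing the exponent in small steps comes from that literature, in particular from Tessera [20].

**Lemma 9.** Let $\nu$ be a finite measure on $\mathbb R^d$, let $G\ge0$ be a symmetric kernel, and let $\delta\in(0,1)$. Suppose that every ball of radius $R\ge1$ has measure at most $C_0R^d$. Suppose also that for a.e. $x$ and all $R\ge1$,
$$\int G(x,\cdot)\,d\nu\le1,\qquad\int G(x,\cdot)^{1+\delta}d\nu\le C_0,\qquad\int_{|y-x|>R}G(x,y)\,\nu(dy)\le C_0R^{-\delta}.$$
Let $S$ have kernel $G(x,y)e(y)$, where $|e|\le2$. If $\|v\|_2\le C_0\|(I-S)v\|_2$ for all bounded $v$, then
$$\|v\|_\infty\le C\|(I-S)v\|_\infty$$
for all bounded $v$, with $C=C(C_0,\delta,d)$.

*Proof.* It suffices to pass from an exponent $p\ge2$ to any $s\in(p,\infty]$ with $1/p-1/s\le\delta/(2d)$.

Let $S_R$ be $S$ with its kernel restricted to $|x-y|\le R$. By Schur's test, $\|S-S_R\|\le CR^{-\delta}$ on every Lebesgue space. So $\|v\|_p\le C\|(I-S_R)v\|_p$ for all large $R$. By Young's inequality for integral operators, $\|S_R\|_{p\to s}\le C$.

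Let $B$ be a ball of radius $R$. Choose a $(1/R)$-Lipschitz function $\chi$ with $1_{2B}\le\chi\le1_{3B}$. The kernel of the commutator $[S_R,\chi]$ is supported in $4B\times4B$ and bounded by $2G\min(1,|x-y|/R)$. By the tail bound and Schur's test, its norm on $L^s$ is at most $CR^{-\delta}$.

Put $F=(I-S_R)v$. On $B$ we have $v=F+S_R(\chi v)$. Therefore
$$\begin{aligned}\|v\|_{L^s(B)}&\le\|F\|_{L^s(B)}+C\|\chi v\|_p\\&\le\|F\|_{L^s(B)}+C\|\chi F-[S_R,\chi]v\|_p\\&\le CR^{\delta/2}\big(\|F\|_{L^s(4B)}+R^{-\delta}\|v\|_{L^s(4B)}\big).\end{aligned}$$
The last step is Hölder's inequality on $4B$.

Cover $\mathbb R^d$ by such balls, with the $4B$ of bounded overlap, and take the $\ell^s$ norm over the cover. This yields
$$\|v\|_s\le CR^{\delta/2}\|(I-S)v\|_s+CR^{-\delta/2}\|v\|_s,$$
with $C$ independent of $R$. Taking $R$ large absorbs the last term. ∎

### 4.3 A regular boundary

**Proposition 10.** Suppose that $\mu$ satisfies the lower bound in (B). Let $q$ be $\phi$-admissible and constant on $\Omega$, with modulus $\rho\ge2$ there. Suppose that $M^{-1}\beta\le|q|\le M\beta$ on $\partial\Omega$, where $\beta\ge1$. Then $\|K^qg\|_\infty\le C\|g\|_\infty$, where $C$ depends on $q$ only through $\phi$ and $M$.

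*Proof.* Put
$$\nu=|q|m,\qquad \zeta=q/|q|,\qquad K=K^{|q|},\qquad h=\beta^{-1/\theta},$$
and let $A$ be the additive functional of $\nu$. The boundary acts on the time scale $h$, and the interior on the time scale $1/\rho$. By (6), $w=K^qg$ satisfies
$$w=K\big((1-\zeta)w+\zeta g\big).\tag{21}$$

**Step 1: a survival estimate.** We show that, for some $\delta\in(0,1)$,
$$E_xe^{-A_t}\le C(h/t)^\delta\qquad(x\in\partial\Omega,\ t>0).\tag{22}$$
Fix $x\in\partial\Omega$, and let $\tau_R$ be the exit time from $B(x,R)$. Let $R\le1$, and let $y\in\bar\Omega$ satisfy $|y-x|\le R$. By (10) and the lower bound on $\mu$, $E_y\ell_{R^2}\ge C^{-1}R^{2\theta}$. By the Markov property,
$$E_y\ell_{R^2}^2\le2\big(\sup_zE_z\ell_{R^2}\big)^2\le CR^{4\theta}.$$
The Paley–Zygmund inequality and (12) now give constants $\kappa_0>0$ and $\Lambda\ge2$ such that
$$P_y\big(\ell_{R^2}\ge\kappa_0R^{2\theta},\ \tau_{\Lambda R}>R^2\big)\ge\kappa_0.$$
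If $R\ge\sqrt h$, then $A_{\tau_{\Lambda R}}\ge\kappa_0/M$ on this event. Applying the strong Markov property at the times $\tau_{\Lambda^j\sqrt h}$ gives, for some $\delta'>0$,
$$E_x[e^{-A_{\tau_R}};\tau_R<\infty]\le C(\sqrt h/R)^{\delta'}\qquad(\sqrt h\le R\le1).$$
For $t\le1$, (10) gives $P_x(\tau_R>t)\le C(R/\sqrt t)^d$. Choosing $R=(ht)^{1/4}$ proves (22) for $h\le t\le1$. It is trivial for $t\le h$. It extends to $t\ge1$ because $A_t\ge A_1+t-1$.

Since $A_t\ge A_{t/2}+\rho t/2$, (22) also gives
$$K1_\Omega(x)=\rho\int_0^\infty E_xe^{-A_t}\,dt\le C(\rho h)^\delta\qquad(x\in\partial\Omega).\tag{23}$$

**Step 2: two regimes.** Let $\varepsilon_0\in(0,1]$ be a constant chosen at the end.

- If $\rho h\le\varepsilon_0$, put $Y=\partial\Omega$ and $r=\sqrt h$.
- If $\rho h>\varepsilon_0$, put $Y=\bar\Omega$ and $r=\rho^{-1/2}$.

Constants may depend on $\varepsilon_0$ only in the second regime. In both regimes $2r^2\le1$, and
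$$E_xe^{-A_t}\le C(r^2/t)^\delta\quad(x\in Y),\qquad \nu(Y\cap B(x,Rr))\le Cr^{d-2}\max(R^{d-2+2\theta},R^d).\tag{24}$$
The second bound holds for all $x$ and $R$. Taking $t=Rr^2$ in (24) and (12), we obtain
$$K\big(x,\{|y-x|>Rr\}\big)\le E_xe^{-A_t}+Ce^{-R/C}\le CR^{-\delta}\qquad(x\in Y,\ R\ge1).\tag{25}$$

**Step 3: the kernel of $K$ on $Y$.** Put $t_j=2^jr^2$. Split (5) into $[0,2r^2]$ and the intervals $[2t_j,4t_j]$, and use the Markov property at $t_j$ on the latter. For $F\ge0$ and $x\in Y$ this gives
$$KF(x)\le\int_0^{2r^2}P_t(F\nu)(x)\,dt+C\sum_{j\ge0}E_x[e^{-A_{t_j}}]\,t_j(t_j\wedge1)^{-d/2}\int F\,d\nu.$$
The series multiplying $\int F\,d\nu$ is at most $Cr^{2-d}$. To see this, use (24) and $d\ge2$ when $t_j\le1$, and use $A_t\ge t$ when $t_j>1$.

So on $Y$ the operator $K$ has a density $G$ with respect to $\nu$, which is symmetric a.e., and
$$G\le G_0+Cr^{2-d},\qquad G_0=\int_0^{2r^2}p_t\,dt.$$

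Now divide lengths by $r$, and put $\nu'=r^{2-d}\nu|_Y$, $G'=r^{d-2}G$ and $G_0'=r^{d-2}G_0$. By (10), (24) and Minkowski's inequality,
$$\|G_0'(x,\cdot)\|_{L^{1+\delta}(\nu')}\le C\int_0^2t^{-d/2+(d/2-1+\theta)/(1+\delta)}\,dt.$$
This is finite after decreasing $\delta$. Moreover $(G')^{1+\delta}\le C(G_0')^{1+\delta}+CG'$. Together with (24) and (25), this verifies the kernel hypotheses of Lemma 9.

**Step 4: the $L^2$ bound.** Define $Sv=K(1_Y(1-\zeta)v)|_Y$. Given a bounded $v$ on $Y$, put $F=(I-S)v$ and $z=K(1_Y(1-\zeta)v)$. Then $v=F+z$ on $Y$. Testing the equation for $z$ against $z$ gives
$$\mathcal E(z,z)+\int_{\bar\Omega\setminus Y}|z|^2d\nu+\int_Y\zeta|z|^2d\nu=\int_Y(1-\zeta)F\bar z\,d\nu.$$
Admissibility yields $\cos(\phi/2)\|z\|_{L^2(Y,\nu)}\le2\|F\|_{L^2(Y,\nu)}$. Hence $\|v\|_2\le C\|(I-S)v\|_2$, and Lemma 9 applies.

**Step 5: conclusion.** The function $w$ is continuous and $\nu|_Y$ has support $Y$, so essential suprema of $|w|$ on $Y$ are suprema. In the second regime, (21) and Lemma 9 prove the proposition.

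In the first regime, (21) reads
$$(I-S)w=K(\zeta g)+K(1_\Omega(1-\zeta)w)\quad\text{on }\partial\Omega.$$
By Lemma 9 and (23),
$$\sup_{\partial\Omega}|w|\le C\sup_{\partial\Omega}|g|+C(\rho h)^\delta\big(\|w\|_\infty+\|g\|_\infty\big).\tag{26}$$

It remains to control the interior. The Dirichlet realisation $L_D$ is self-adjoint and has Gaussian heat kernel bounds for all times. By Ouhabaz's theorem [21] and duality,
$$\|\lambda(\lambda-L_D)^{-1}\|_{L^\infty\to L^\infty}\le C_\phi\qquad(|\arg\lambda|\le\phi).$$
Let $\lambda$ be the value of $q$ on $\Omega$, and let $v\in w+H_0^1(\Omega)$ be $L$-harmonic. The weak maximum principle gives $|v|\le\sup_{\partial\Omega}|w|$. Also $w-v=\lambda(\lambda-L_D)^{-1}(g-v)$. Thus
$$\|w\|_\infty\le C\big(\|g\|_\infty+\sup_{\partial\Omega}|w|\big).$$
Combine this with (26), and choose $\varepsilon_0$ small enough to absorb $\|w\|_\infty$. ∎

### 4.4 Proof of Theorem 4

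We first show that
$$\|K^{q_\lambda}g\|_\infty\le C\|g\|_\infty\qquad(|\arg\lambda|\le\phi),\tag{27}$$
for some $\phi>\pi/2$ under (A), and for every $\phi<\pi$ under (B).

For $|\lambda|\le2$ this follows from (16). Let $|\lambda|\ge2$. Under (B), use (14) and Proposition 10 with $\beta=\sup_{\partial\Omega}q_{|\lambda|}$.

Under (A), Proposition 8 gives (27) when $\operatorname{Re}\lambda\ge0$. Suppose that $\pi/2<|\arg\lambda|\le\phi\le\phi_0$, and let $\lambda'$ be the nearer of $\pm i|\lambda|$. With $w=K^{q_\lambda}g$, we have on $\Omega$
$$\lambda(w-g)=\lambda'(w-g'),\qquad g'=(\lambda/\lambda')g+(1-\lambda/\lambda')w.$$
Proposition 8 gives $\|w\|_\infty\le C_\kappa\big(\|g\|_\infty+(\phi-\pi/2)\|w\|_\infty\big)$. This proves (27) for $\phi$ close to $\pi/2$.

By (14) and (27), $\|W_\lambda\|_\infty\le C\|f\|_\infty$. Formula (18) then bounds $u$ on $|\arg t|\le\psi$ for every $\psi<\phi-\pi/2$. Cauchy's estimates bound the derivatives.

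To prove (4), put $\rho=|\lambda|$. Subtracting the equations for $W_\lambda$ and $W_\rho$ gives
$$W_\lambda-W_\rho=K^{q_\lambda}\big((\Phi_\lambda-\Phi_\rho)(f-W_\rho)/q_\lambda\big).$$
By (14), (27), (20) and the concavity of $\varpi$,
$$\|W_\lambda-f\|_\infty\le C\|W_\rho-f\|_\infty\le C\rho\int_0^\infty e^{-\rho t}\varpi(t)\,dt\le C\varpi(1/\rho).$$
Finally, $\partial_tu(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}(W_\lambda-f)\,d\lambda$, and $|\lambda|\ge1/t$ on $\Gamma_t$. This gives (4). ∎

### 4.5 Proof of Corollary 5

If $k=0$ and $\inf b>0$, then (8) is the resolvent equation of the Wentzell operator in $L^2(bm)$. So $f\mapsto u(t)$ is its semigroup. Condition (B) holds, and Theorems 2(a) and 4 give the claim.

Let $\mathcal N$ be the Dirichlet-to-Neumann operator in $L^2(\mu)$, and let $g\in C(\partial\Omega)$. The $L$-harmonic extension of $\lambda(\lambda+\mathcal N)^{-1}g$ is $w=K^{\lambda1_{\partial\Omega}}g\in\mathcal B$. For $|\arg\lambda|\le\phi$ and bounded $|\lambda|$, Lemma 7 gives $\|w\|_\infty\le C\|g\|_\infty$.

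For large $|\lambda|$, observe that $w=K^{q'}g'$, where
$$(q',g')=(\lambda,g)\ \text{ on }\partial\Omega,\qquad(q',g')=(2,w)\ \text{ on }\Omega.$$
Apply (26) with $\rho=2$ and $h=|\lambda|^{-1/\theta}$. Since $\|w\|_\infty=\sup_{\partial\Omega}|w|$, we again get $\|w\|_\infty\le C\|g\|_\infty$.

For real $\lambda\to\infty$, (23) and (25) show that $w\to g$ uniformly on $\partial\Omega$. So the part of $\mathcal N$ in $C(\partial\Omega)$ is densely defined, and its resolvent estimate holds for every $\phi<\pi$. This is the assertion. ∎

## 5. Proof of Theorem 6

Let $\alpha_*$ be the $m$-essential infimum of $\alpha$. For $\varepsilon>0$ and $t\ge1$,
$$\pi_t(\alpha>\alpha_*+\varepsilon)\le t^{-\varepsilon/2}\,\frac{m(\bar\Omega)}{m(\alpha<\alpha_*+\varepsilon/2)}\longrightarrow0.$$
Hence $\int|z^{\alpha-\alpha_*}-1|\,d\pi_t\to0$ for each $z\in\Gamma_1$.

Fix such a $z$ and put $\lambda=z/t$. All limits below are as $t\to\infty$, uniformly over $\|f\|_\infty\le1$.

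By (16), $W_\lambda$ stays bounded in $\mathcal B$. By (15),
$$\mathcal E(W_\lambda,W_\lambda)\le C\int|\lambda|^\alpha dm\to0.$$
So (13) gives $\operatorname{osc}W_\lambda\to0$.

Taking $\varphi=1$ in (6) gives $\int z^{\alpha-\alpha_*}(W_\lambda-f)\,d\pi_t=0$. Therefore $\int(W_\lambda-f)\,d\pi_t\to0$, and so $\|W_{z/t}-\pi_t(f)\|_\infty\to0$.

By (18),
$$u(t)-\pi_t(f)=\frac1{2\pi i}\int_{\Gamma_1}e^z\big(W_{z/t}-\pi_t(f)\big)\frac{dz}z.$$
For $t\ge1$, the sup norm of the integrand is at most $Ce^{\operatorname{Re}z}(1+|z|)^N$. Dominated convergence gives $\|u(t)-\pi_t(f)\|_\infty\to0$, uniformly over Borel $f$ with $\|f\|_\infty\le1$. This is the theorem. ∎
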